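\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the scaling limit of stochastic 2D Euler equations
with transport noises to the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli, Galeati and Luo proved that stochastic 2D Euler equations with
$L^2$ vorticity and suitably scaled transport noises converge to the
deterministic Navier--Stokes equations. We deduce their theorem, under the
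same hypotheses, from one energy estimate for the difference of the two
vorticities in $H^{-3}$. The estimate needs neither compactness nor
stochastic convolutions. It also gives the uniqueness of the limit and a
rate of convergence.
\end{abstract}

\section{Introduction}

We work on the torus $\T^2=\R^2/\Z^2$ and write $\Z^2_0=\Z^2\setminus\{0\}$,
$k^\perp=(k_2,-k_1)$. The real trigonometric basis $\{e_k\}_{k\in\Z^2_0}$,
recalled in Section \ref{sec2}, gives the orthonormal family of divergence
free fields $\sigma_k=\frac{k^\perp}{|k|}e_k$. Fix $\nu>0$ and nonzero
sequences $\theta^N\in\ell^2(\Z^2_0)$, $N\geq1$, such that
\begin{equation}\label{theta}
\theta^N_k=\theta^N_j\ \mbox{ if } |k|=|j|,\qquad
\lim_{N\to\infty}\frac{\|\theta^N\|_{\ell^\infty}}{\|\theta^N\|_{\ell^2}}=0,
\end{equation}
and set $\eps_N=2\sqrt\nu/\|\theta^N\|_{\ell^2}$. Consider the stochastic
Euler equations
\begin{equation}\label{SEE}
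\d\xi^N+u^N\cdot\nabla\xi^N\,\d t
=\eps_N\sum_{l\in\Z^2_0}\theta^N_l\,\sigma_l\cdot\nabla\xi^N\circ\d W^l,
\qquad \xi^N(0)=\xi_0\in L^2(\T^2),
\end{equation}
where $u^N=K\ast\xi^N$ is given by the Biot--Savart law and the $W^l$ are
independent Brownian motions. With this choice of $\eps_N$, the
It\^o--Stratonovich correction is $\nu\Delta\xi^N$.

Galeati \cite{Gal} showed, for linear transport equations, that in this
scaling the correction survives while the martingale part disappears.
Flandoli, Galeati and Luo \cite[Theorem 2.3]{FGL} proved the nonlinear
counterpart: the laws of $\xi^N$ converge to the Dirac mass at the solution
of the Navier--Stokes equations
\begin{equation}\label{NSE}
\partial_t\xi+u\cdot\nabla\xi=\nu\Delta\xi,\qquad u=K\ast\xi,\qquad
\xi(0)=\xi_0 .
\end{equation}
Their proof estimates fourth moments of time increments and obtains
tightness from Simon's compactness theorem. It then identifies the limit
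points and appeals to uniqueness for \eqref{NSE}.

The same authors later gave a quantitative proof \cite{FGL24}, which is the
closest earlier work to this note. There both equations are put in mild
form, a maximal estimate is proved for the stochastic convolution, and heat
semigroup bounds lead to a pathwise Gronwall inequality in $H^{-\alpha}$,
$0<\alpha<1$. Luo, Xie and Zhao \cite{LXZ} extended this method to the whole
plane. Recently, Luo and Tang \cite{LT} used the result of \cite{FGL24} as
the starting point for convergence in stronger norms, for rough Kraichnan
noises.

Our observation is that these tools can be dropped if the error
$w=\xi^N-\xi$ is measured in a much weaker norm than the theorem asks for.
Apply It\^o's formula to $\|w\|_{H^{-s}}^2$. The $k$-th mode of the noise
has quadratic variation at most of order
$\eps_N^2\|\theta^N\|_{\ell^\infty}^2|k|^2$, so the It\^o term is small as
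soon as $s>2$. The viscous term controls $\|w\|_{H^{1-s}}$, and the nonlinear
term, written in the velocity variables, can be estimated through
$\|w\|_{H^{-2}}$. This requires $s\leq3$. We take $s=3$ and close the
estimate by Gronwall's lemma. Interpolation with the $L^2$ bound then
recovers every $H^{-\delta}$, $\delta>0$.

The ingredients are known; our contribution is to combine them at this level
of regularity. The scheme is that of the uniqueness proof of Lions and Prodi
\cite{LP}, carried out two derivatives lower. The bound \eqref{QV} on the
noise comes from \cite{Gal,FGL}. Direct comparison with the limit and
interpolation with the $L^2$ bound are used in \cite{FGL24}. The identity
\eqref{identity} is classical, see e.g.\ \cite{Del}. Working in a Sobolev
space so weak that the noise becomes Hilbert--Schmidt is customary for
fluctuations of particle systems \cite{FM}. Finally, Coghi and Maurelli
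\cite{CM} used $H^{-1}$ energy estimates for the stochastic Euler equations
in order to prove uniqueness.

Section \ref{sec2} contains the statements. We estimate the nonlinear term
in Section \ref{sec3} and prove the theorem in Section \ref{sec4}. Section
\ref{sec5} records a consequence and compares the rates.

\section{Functional settings and main results}\label{sec2}

Put $e_k(x)=\sqrt2\cos(2\pi k\cdot x)$ if the first nonzero coordinate of
$k$ is positive, and $e_k(x)=\sqrt2\sin(2\pi k\cdot x)$ otherwise. These
functions form an orthonormal basis of the space $H$ of zero mean functions
in $L^2(\T^2)$, whose inner product is $\<\cdot,\cdot\>$. With
$\lambda_k=4\pi^2|k|^2$ we have $\Delta e_k=-\lambda_ke_k$ and
$\|\nabla e_k\|_{L^\infty}^2=2\lambda_k$. For $s\in\R$, the Sobolev space
$H^s$ of zero mean distributions has the norm
$$\|f\|_s^2=\sum_{k\in\Z^2_0}\lambda_k^s\<f,e_k\>^2 ,$$
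which we apply to vector fields componentwise. If $\Pi_n$ is the projection
onto the modes $|k|\leq n$, then
\begin{equation}\label{tail}
\|f-\Pi_nf\|_{-\delta}\leq(2\pi n)^{-\delta}\|f\|_{L^2},\qquad
f\in H,\ \delta>0 .
\end{equation}
Fix $T>0$ and let $H^-=\bigcap_{\delta>0}H^{-\delta}$. The space
$C([0,T];H^-)$ is Polish, with the metric
$$d(f,g)=\sum_{m\geq1}2^{-m}
\Big(1\wedge\sup_{t\leq T}\|f_t-g_t\|_{-1/m}\Big).$$
A weakly continuous path $[0,T]\to H$ is bounded, so by \eqref{tail} it
belongs to $C([0,T];H^-)$.

For $f\in H$, the velocity $u=K\ast f$ is the zero mean, divergence free
field with $\partial_2u_1-\partial_1u_2=f$. It satisfies
$\|u\|_{s+1}=\|f\|_s$. For smooth $\phi$ we set
$$B(f,\phi)=\<f,(K\ast f)\cdot\nabla\phi\> .$$
As in \cite{FGL}, equation \eqref{SEE} is interpreted in its weak It\^o
form.

\begin{definition}\label{def}
Let $\xi_0\in H$, $\eps\geq0$ and $\theta\in\ell^2$. A weak solution with
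parameters $(\eps,\theta)$ is a progressively measurable process
$\zeta\in L^2(\Omega;L^2(0,T;H))$ with a.s.\ weakly continuous paths, on
some complete filtered probability space carrying independent Brownian
motions $\{W^l\}_{l\in\Z^2_0}$, such that for each $\phi\in C^\infty(\T^2)$,
a.s.\ for all $t\in[0,T]$,
\begin{equation}\label{weak}
\aligned
\<\zeta_t,\phi\>=\<\xi_0,\phi\>
&+\int_0^t\big(B(\zeta_s,\phi)+\nu\<\zeta_s,\Delta\phi\>\big)\,\d s\\
&-\eps\sum_{l\in\Z^2_0}\theta_l\int_0^t
\<\zeta_s,\sigma_l\cdot\nabla\phi\>\,\d W^l_s .
\endaligned
\end{equation}
A weak solution of \eqref{SEE} is one with parameters $(\eps_N,\theta^N)$.
A solution of \eqref{NSE} is a deterministic, weakly continuous path in $H$
satisfying \eqref{weak} with $\eps=0$.
\end{definition}

From the theory of the Navier--Stokes equations we use only the following
classical fact: for each $\xi_0\in H$, equation \eqref{NSE} has a solution
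$\xi\in C([0,T];H)$ with $\|\xi_t\|_{L^2}\leq\|\xi_0\|_{L^2}$ for all $t$.
This is \cite[Theorem 3.2]{Temam} with initial velocity $K\ast\xi_0\in H^1$,
together with the enstrophy balance.

The scaling limit in \cite{FGL} concerns weak solutions of \eqref{SEE} such
that
\begin{equation}\label{bound}
\sup_{t\leq T}\|\xi^N_t\|_{L^2}\leq\|\xi_0\|_{L^2}\quad\mbox{a.s.}
\end{equation}
Their existence is a separate result \cite[Theorem 2.2]{FGL}, which plays no
role in the proof below. They may be chosen arbitrarily and may live on
different probability spaces. Here is the main theorem of \cite{FGL}, with a
rate added. Throughout, $C_0$ is the absolute constant of Lemma \ref{lem}.

\begin{theorem}\label{thm-main}
Let $\xi_0\in H$ and assume \eqref{theta}. For each $N$, let $\xi^N$ be a
weak solution of \eqref{SEE} satisfying \eqref{bound}, with law $Q^N$. Then
\eqref{NSE} has a unique solution $\xi$, the family $\{Q^N\}_{N\geq1}$ is
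tight in $C([0,T];H^-)$, and $Q^N$ converges weakly to $\delta_\xi$.
Moreover, for $0<\delta\leq3$,
\begin{equation}\label{rate}
\E\sup_{t\leq T}\|\xi^N_t-\xi_t\|_{-\delta}
\leq 2R\,\big(\kappa_N^2\,Te^{LT}\big)^{\delta/6},
\end{equation}
where $R=\|\xi_0\|_{L^2}$, $L=C_0^4R^4/\nu^3$ and
$\kappa_N=\eps_N\|\theta^N\|_{\ell^\infty}$.
\end{theorem}

All the assertions follow from one stability estimate, in which no relation
between $\eps$, $\theta$ and $\nu$ is assumed.

\begin{proposition}\label{prop}
Let $\zeta$ be a weak solution with parameters $(\eps,\theta)$ and $\xi$ a
solution of \eqref{NSE}, both starting from $\xi_0$. Suppose that a.s.\ both
are bounded in $H$ on $[0,T]$ by a constant $R$. Put
$\kappa=\eps\|\theta\|_{\ell^\infty}$ and $L=C_0^4R^4/\nu^3$. Then, for every
$r>0$,
$$\P\Big(\sup_{t\leq T}\|\zeta_t-\xi_t\|_{-3}\geq r\Big)
\leq\frac{\kappa^2R^2\,Te^{LT}}{r^2}.$$
\end{proposition}

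\section{Estimate of the nonlinear term}\label{sec3}

We use the inequalities of Ladyzhenskaya, Poincar\'e and Morrey. For zero
mean functions $h$ on $\T^2$ they read
\begin{equation}\label{sobolev}
\|h\|_{L^4}\leq C\|h\|_{L^2}^{1/2}\|\nabla h\|_{L^2}^{1/2}
\leq C'\|\nabla h\|_{L^2},\qquad
\|h\|_{L^\infty}\leq C\|\nabla h\|_{L^4}.
\end{equation}

\begin{lemma}\label{lem}
There is an absolute constant $C_0$ such that, for all $f,g\in H$ with
$\|f\|_{L^2},\|g\|_{L^2}\leq R$ and all smooth $\phi$ with zero mean,
$$|B(f,\phi)-B(g,\phi)|\leq
C_0R\,\|f-g\|_{-2}\,\|\phi\|_3^{1/2}\|\phi\|_4^{1/2}.$$
\end{lemma}

\begin{proof}
Let $u=K\ast f$. For smooth $f$, the relations
$f=\partial_2u_1-\partial_1u_2$ and $\partial_1u_1+\partial_2u_2=0$ give
$$fu_1=\tfrac12\partial_2(u_1^2-u_2^2)-\partial_1(u_1u_2),\qquad
fu_2=\tfrac12\partial_1(u_1^2-u_2^2)+\partial_2(u_1u_2).$$
Integrating by parts, we get
\begin{equation}\label{identity}
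B(f,\phi)=\<u,Au\>,\qquad
A=\begin{pmatrix}
-\partial_1\partial_2\phi&\frac12(\partial_1^2-\partial_2^2)\phi\\[2pt]
\frac12(\partial_1^2-\partial_2^2)\phi&\partial_1\partial_2\phi
\end{pmatrix},
\end{equation}
and this extends to all $f\in H$ by density.

Put $v=K\ast(f-g)$ and $U=K\ast(f+g)$, so that $\|v\|_{-1}=\|f-g\|_{-2}$ and
$\|\nabla U\|_{L^2}\leq2R$. Since $A$ is symmetric and $v$ has zero mean,
$$|B(f,\phi)-B(g,\phi)|=|\<v,AU\>|
\leq\|f-g\|_{-2}\,\|\nabla(AU)\|_{L^2}.$$
The entries of $U$, $A$ and $\nabla A$ have zero mean, so \eqref{sobolev}
yields
$$\aligned
\|\nabla(AU)\|_{L^2}
&\leq\|A\|_{L^\infty}\|\nabla U\|_{L^2}+\|\nabla A\|_{L^4}\|U\|_{L^4}\\
&\leq CR\,\|\nabla A\|_{L^4}
\leq C_0R\,\|\phi\|_3^{1/2}\|\phi\|_4^{1/2}.
\endaligned$$
The two bounds together prove the lemma.
\end{proof}

\section{Convergence to 2D Navier--Stokes equations}\label{sec4}

\begin{proof}[Proof of Proposition \ref{prop}]
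Write $w=\zeta-\xi$, $w^k=\<w,e_k\>$ and
$b_t(\phi)=B(\zeta_t,\phi)-B(\xi_t,\phi)$. Testing both equations with $e_k$
gives
$$\d w^k_t=\big(b_t(e_k)-\nu\lambda_kw^k_t\big)\,\d t+\d M^k_t,
\qquad w^k_0=0,$$
where $M^k$ is the stochastic term of \eqref{weak}. By Bessel's inequality
for the orthonormal family $\{\sigma_l\}$,
\begin{equation}\label{QV}
\frac{\d[M^k]_t}{\d t}
=\eps^2\sum_l\theta_l^2\<\zeta_t\nabla e_k,\sigma_l\>^2
\leq\kappa^2\|\zeta_t\nabla e_k\|_{L^2}^2\leq2\lambda_k\kappa^2R^2 .
\end{equation}
Apply It\^o's formula to the finite sum
$\|\Pi_nw\|_{-3}^2=\sum_{|k|\leq n}\lambda_k^{-3}(w^k)^2$. With
$\phi_t=\sum_{|k|\leq n}\lambda_k^{-3}w^k_te_k$, it reads
\begin{equation}\label{ito}
\d\|\Pi_nw_t\|_{-3}^2
=\big(2b_t(\phi_t)-2\nu\|\Pi_nw_t\|_{-2}^2\big)\,\d t
+\sum_{|k|\leq n}\lambda_k^{-3}\,\d[M^k]_t+\d m_t .
\end{equation}
Here $m=2\sum_{|k|\leq n}\lambda_k^{-3}\int_0^\cdot w^k\,\d M^k$ is a
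martingale, by \eqref{QV} and $|w^k|\leq2R$.

By \eqref{QV}, the It\^o term in \eqref{ito} is at most $\kappa^2R^2\,\d t$,
because
$$2\sum_{k\in\Z^2_0}\lambda_k^{-2}
\leq\frac2{(2\pi)^4}\sum_{j\geq1}\frac{8j}{j^4}<1 .$$
Next, $\|\phi_t\|_3\leq\|w_t\|_{-3}$ and $\|\phi_t\|_4\leq\|w_t\|_{-2}$.
Lemma \ref{lem} and Young's inequality therefore give
$$2b_t(\phi_t)\leq2C_0R\,\|w_t\|_{-2}^{3/2}\|w_t\|_{-3}^{1/2}
\leq2\nu\|w_t\|_{-2}^2+L\|w_t\|_{-3}^2 .$$
Finally, \eqref{tail} shows that
$2\nu\big(\|w_t\|_{-2}^2-\|\Pi_nw_t\|_{-2}^2\big)\leq
\eta_n:=8\nu R^2(2\pi n)^{-4}$. Inserting these three bounds in \eqref{ito},
we obtain
\begin{equation}\label{energy}
\|\Pi_nw_t\|_{-3}^2\leq
L\int_0^t\|w_s\|_{-3}^2\,\d s+(\kappa^2R^2+\eta_n)T+m_t .
\end{equation}

The process $\|w_t\|_{-3}$ is adapted, continuous and bounded. Define the
stopping time $\tau=T\wedge\inf\{t\leq T:\|w_t\|_{-3}\geq r\}$ and put
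$y(t)=\E\|w_{t\wedge\tau}\|_{-3}^2$. Evaluate \eqref{energy} at
$t\wedge\tau$, take expectations and let $n\to\infty$. By optional stopping
and monotone convergence,
$$y(t)\leq L\int_0^ty(s)\,\d s+\kappa^2R^2T,\qquad t\in[0,T].$$
Gronwall's lemma gives $y(T)\leq\kappa^2R^2\,Te^{LT}$. On the event
$\{\sup_{t\leq T}\|w_t\|_{-3}\geq r\}$ we have $\|w_\tau\|_{-3}\geq r$, so
its probability is at most $y(T)/r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Any two solutions of \eqref{NSE} are bounded in $H$, so they coincide by
Proposition \ref{prop} with $\eps=0$. Thus $\xi$ is unique, and it is bounded
in $H$ by $R=\|\xi_0\|_{L^2}$.

Let $a_N=R\,(\kappa_N^2Te^{LT})^{1/2}$. Integrating the estimate of
Proposition \ref{prop} in $r$,
$$\E\sup_{t\leq T}\|\xi^N_t-\xi_t\|_{-3}
\leq\int_0^\infty\Big(1\wedge\frac{a_N^2}{r^2}\Big)\,\d r=2a_N .$$
By H\"older's inequality on the Fourier coefficients,
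$\|f\|_{-\delta}\leq\|f\|_{L^2}^{1-\delta/3}\|f\|_{-3}^{\delta/3}$ for
$0<\delta\leq3$. Since $\|\xi^N_t-\xi_t\|_{L^2}\leq2R$, Jensen's inequality
bounds the left side of \eqref{rate} by
$(2R)^{1-\delta/3}(2a_N)^{\delta/3}$. This proves \eqref{rate}.

Condition \eqref{theta} implies $\kappa_N\to0$. Using \eqref{rate} with
$\delta=1/m$ for each $m$, we get $\E\,d(\xi^N,\xi)\to0$. Hence $Q^N$
converges weakly to $\delta_\xi$ on $C([0,T];H^-)$. Tightness follows,
because every weakly convergent sequence of probability measures on a Polish
space is tight \cite[Theorem 5.2]{Bil}.
\end{proof}

\section{Consequences of the scaling limit}\label{sec5}

The right side of \eqref{rate} does not depend on the choice of the weak
solution. The approximate uniqueness of \cite[Section 6.1]{FGL}, first
quantified in \cite{FGL24}, is therefore immediate.

\begin{corollary}
Fix $N\geq1$ and $0<\delta\leq3$. Let $Q$ and $Q'$ be the laws of two weak
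solutions of \eqref{SEE} satisfying \eqref{bound}. Then their first
Wasserstein distance on $C([0,T];H^{-\delta})$ is at most
$4R\,(\kappa_N^2Te^{LT})^{\delta/6}$.
\end{corollary}

\begin{proof}
By \eqref{rate}, each of the two laws is within half of this distance from
$\delta_\xi$.
\end{proof}

\begin{remark}
In $H^{-3}$ the bound \eqref{rate} is linear in $\kappa_N$. For
$0<\delta<1$, it has order $\kappa_N^{\delta/3}$, whereas the semigroup
method reaches $\kappa_N^{\gamma}$ for every $\gamma<\delta$, in all moments
\cite[Theorem 1.1]{FGL24}. The present argument thus recovers the whole of
\cite[Theorem 2.3]{FGL}, but it does not reproduce those finer rates.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bil} P. Billingsley, Convergence of Probability Measures. Second
edition. \emph{Wiley, New York}, 1999.

\bibitem{CM} M. Coghi, M. Maurelli, Existence and uniqueness by Kraichnan
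noise for 2D Euler equations with unbounded vorticity. \emph{Nonlinearity}
\textbf{39} (2026).

\bibitem{Del} J.-M. Delort, Existence de nappes de tourbillon en dimension
deux. \emph{J. Amer. Math. Soc.} \textbf{4} (1991), 553--586.

\bibitem{FM} B. Fernandez, S. M\'el\'eard, A Hilbertian approach for
fluctuations on the McKean--Vlasov model. \emph{Stochastic Process. Appl.}
\textbf{71} (1997), 33--53.

\bibitem{FGL} F. Flandoli, L. Galeati, D. Luo, Scaling limit of stochastic
2D Euler equations with transport noises to the deterministic Navier--Stokes
equations. \emph{J. Evol. Equ.} \textbf{21} (2021), 567--600.
arXiv:1905.12352.

\bibitem{FGL24} F. Flandoli, L. Galeati, D. Luo, Quantitative convergence
rates for scaling limit of SPDEs with transport noise. \emph{J. Differential
Equations} \textbf{394} (2024), 237--277. arXiv:2104.01740.

\bibitem{Gal} L. Galeati, On the convergence of stochastic transport
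equations to a deterministic parabolic one. \emph{Stoch. Partial Differ.
Equ. Anal. Comput.} \textbf{8} (2020), 833--868.

\bibitem{LP} J.-L. Lions, G. Prodi, Un th\'eor\`eme d'existence et unicit\'e
dans les \'equations de Navier--Stokes en dimension 2. \emph{C. R. Acad.
Sci. Paris} \textbf{248} (1959), 3519--3521.

\bibitem{LT} D. Luo, B. Tang, Anomalous regularity and scaling limit by
rough transport noise for stochastic 2D fluid models on the torus.
arXiv:2611.12003.

\bibitem{LXZ} D. Luo, B. Xie, G. Zhao, Quantitative estimates for SPDEs on
the full space with transport noise and $L^p$-initial data.
arXiv:2410.21855.

\bibitem{Temam} R. Temam, Navier--Stokes Equations and Nonlinear Functional
Analysis. Second edition. \emph{SIAM, Philadelphia}, 1995.

\end{thebibliography}
\end{document}
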